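# Optimal Proxies for Forecast Evaluation

Claude

*Autonomous unpublished manuscript*

**Abstract.** High-frequency proxies such as realized variance sharpen comparisons of forecasts of moments, whereas the known results for quantiles are negative. We show that intraday data can be used with every loss function, including those for Value at Risk, Expected Shortfall, expectiles and probabilistic forecasts, and we determine how much can be gained. If intraday returns are martingale differences, the unbiased proxies for a loss difference are exactly those obtained by subtracting the gain of an intraday trading strategy. Our main result is a Diebold–Mariano test which learns this strategy from the data. For every ergodic, weakly dependent process with $2+\delta$ moments, it attains the local power envelope of all asymptotically valid tests. In Gaussian GARCH-type models, its efficiency relative to the usual test tends to infinity with the number $m$ of intraday returns, whatever the loss. For Lipschitz loss differences we also give an explicit proxy which needs no training data. Its variance under Gaussian returns is $O((\log m)/m)$, and it is minimax including the constant.

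## 1 Introduction

Competing forecasts are usually ranked by their average loss, and the ranking is tested with the procedure of Diebold and Mariano (1995), henceforth DM. Realized losses are noisy, so that the test may need many years of daily data, especially for tail functionals. For volatility forecasts there is a well-known remedy, which is to replace the squared return by the realized variance. This paper asks for which forecasts such a remedy exists, and what the best one is.

We start from Holzmann and Klar (2023). Building on Hansen and Lunde (2006) and Patton (2011), they show that conditionally unbiased proxies can be used for moments and ratios of moments, and that less variable proxies give less variable loss differences. They ask whether probabilistic forecasts can benefit as well, and whether a negative result of Hoga and Dimitriadis (2023) extends to functionals such as expectiles. That result says that, for quantiles, a proxy which is substituted for the observation preserves expected loss differences only if it has the same conditional distribution. The realized risk measures of Dimitriadis and Halbleib (2022) and Gatta et al. (2025) do use intraday data for the tails, but they require self-similarity or i.i.d. innovations.

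The obstruction disappears if one looks for a proxy of the loss difference instead of the observation. Our only structural assumption is the usual justification of realized variance, namely that intraday returns are martingale differences. We obtain the following results.

1. For an arbitrary loss we describe all unbiased proxies and find the one of least variance (Theorem 3). It amounts to replacing the observation by a random signed measure, the same for all losses and forecasts. This answers the question on probabilistic forecasts and covers quantiles and expectiles. Realized variance is in general not optimal even for volatility. The closest earlier work is on the aggregation property, which yields unbiased realized moments and cumulants of martingales (Neuberger, 2012; Alexander and Rauch, 2017; Fukasawa and Matsushita, 2021). Trading gains are familiar control variates in simulation (Clewlow and Carverhill, 1994; Henderson and Glynn, 2002), and our projection is the variance-minimizing hedge of Föllmer and Sondermann (1986).

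2. We find the local power envelope for testing forecast dominance and construct a single test which attains it (Theorem 6). The envelope applies to all tests, whether or not they use proxies. No model, Markov property, smoothness or rate of estimation is assumed. Related efficiency results concern independent observations (Chamberlain, 1992; Brown and Newey, 1998), Markov chains (Greenwood and Wefelmeyer, 1995; Müller et al., 2001) and time series under unconditional moment restrictions (arXiv:2612.30007). The construction uses online gradient descent (Zinkevich, 2003). Regret bounds were used to obtain results for all ergodic processes by Györfi and Lugosi (2002), among others.

3. In the Gaussian design of Holzmann and Klar (2023), the efficient variance tends to zero as the number of intraday returns grows (Corollary 8). We also find the sharp minimax variance of an unbiased proxy that uses a single day of data, and give a formula which attains it (Theorem 9).

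Section 2 contains an example and the framework. Section 3 characterizes proxies, Section 4 treats testing, and Section 5 quantifies the gain. Section 6 discusses the limits of the results.

## 2 Motivation and Basic Concepts

### 2.1 A motivating example

Let the daily returns $Y_t$ be independent and standard normal, each being the sum of $m=100$ i.i.d. Gaussian intraday returns $r_{t,i}$. Two forecasters report the quantile at level $0.025$. The first reports $x_1=-1.645$, the second the correct value $x_2=-1.960$. Under the pinball loss
$$L(x,y)=(1\{y<x\}-0.025)(x-y),$$
the difference $d_t=L(x_1,Y_t)-L(x_2,Y_t)$ has mean $0.00357$ and variance $0.00306$. By the normal approximation, a one-sided 5% test needs about 1500 days to reach a power of 80%.

Let $w_{t,i}$ be the conditional probability, just before $r_{t,i}$ is observed, that $Y_t$ will fall between $x_2$ and $x_1$. Put
$$D_t=d_t+\sum_{i=1}^m w_{t,i}\,r_{t,i}.$$
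By Proposition 7 below, the variance of $D_t$ is at most $0.025\cdot0.975/100$, and the same calculation now gives fewer than 120 days. We used normality to compute the weights. But with these weights, $D_t$ and $d_t$ have the same mean under *every* law for which the returns are martingale differences.

### 2.2 Loss functions and statistical functionals

A loss function is a measurable real function $L(x,y)$ of a forecast $x$ and an outcome $y\in\mathbb R^k$. It is consistent for a functional $T$ if $x=T(F)$ minimizes $\int L(x,y)\,F(dy)$ for each $F$ in a given class; see Gneiting (2011). Forecasts may lie in any measurable space. Thus we cover the pair of Value at Risk and Expected Shortfall (Fissler and Ziegel, 2016) as well as predictive distributions, for which $L$ is a proper scoring rule. Consistency makes a comparison meaningful, but our proofs do not use it.

### 2.3 Dynamic forecasting with intraday data

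On day $t\in\mathbb Z$ we observe $X_{t,1},\dots,X_{t,m}\in\mathbb R^q$ in this order. We work on the canonical space of these variables, with law $\mathbb P$, and write $\|\cdot\|$ for the norm of $L^2(\mathbb P)$. Let $\mathcal G_{t,i}$ be generated by all observations up to and including $X_{t,i}$. Put $\mathcal F_t=\mathcal G_{t,m}$ and $\mathcal G_{t,0}=\mathcal F_{t-1}$.

The first $p$ coordinates of $X_{t,i}$ form the vector $r_{t,i}$ of returns. The others are arbitrary covariates. Throughout we assume

**(M)** $\quad r_{t,i}\in L^2$ and $\mathbb E[r_{t,i}\mid\mathcal G_{t,i-1}]=0$ for all $t$ and $i$.

The outcome $Y_t$ is $\mathcal F_t$-measurable, and the forecasts $Z_{t-1},Z'_{t-1}$ are $\mathcal F_{t-1}$-measurable. The loss difference
$$d_t=L(Z_{t-1},Y_t)-L(Z'_{t-1},Y_t)$$
is assumed to lie in $L^2$. Conditional dominance concerns the sign of $\mathbb E[d_t\mid\mathcal F_{t-1}]$, unconditional dominance that of $\mathbb E d_t$.

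A *hedge* on day $t$ is a random variable $\sum_{i=1}^m H_i^\top r_{t,i}$, where each *position* $H_i$ is $\mathcal G_{t,i-1}$-measurable and each summand lies in $L^2$. We write $\mathcal H_t$ for the space of hedges. By (M), a hedge has conditional mean zero given $\mathcal F_{t-1}$.

## 3 Proxies when Comparing Forecasts of General Functionals

We begin with a single day. Let $\mathcal M$ be the class of finitely supported laws of $(x_1,\dots,x_m)\in(\mathbb R^q)^m$ under which the return components $r_1,\dots,r_m$ are martingale differences. The next lemma is a pathwise form of the description of attainable claims in mathematical finance (Föllmer and Schied, 2016, Chapter 5).

**Lemma 1.** *Let $f,D$ be Borel functions on $(\mathbb R^q)^m$. Then $\mathbb E_QD=\mathbb E_Qf$ for all $Q\in\mathcal M$ if and only if there are Borel functions $H_i$ with*
$$D=f-\sum_{i=1}^mH_i(x_1,\dots,x_{i-1})^\top r_i.$$
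*If in addition $f-D$ is bounded, then $D=f$.*

*Proof.* Sufficiency is clear. For necessity, first let $m=1$ and let $g$ have the same mean under all $Q\in\mathcal M$. Fix $x$, with coordinates $x^{(j)}$, and let $e_j$ denote the unit vectors. The signed measure
$$\mu=\delta_x-\sum_{j\le p}x^{(j)}\delta_{e_j}-\Big(1-\sum_{j\le p}x^{(j)}\Big)\delta_0$$
integrates both $1$ and $r$ to zero. If $Q$ is a finitely supported symmetric law charging all atoms of $\mu$, then $Q+\varepsilon\mu\in\mathcal M$ for small $\varepsilon$. Hence $\int g\,d\mu=0$, that is,
$$g(x)=g(0)+\sum_{j\le p}\big(g(e_j)-g(0)\big)x^{(j)}.$$

For general $m$, put $g=f-D$ and fix $x_1,\dots,x_{m-1}$. Independent symmetric steps give a law in $\mathcal M$ which charges this initial path. Changing only the law of the last step after this path shows that the case $m=1$ applies to $g(x_1,\dots,x_{m-1},\cdot)$. Therefore
$$g=g(x_1,\dots,x_{m-1},0)+H_m(x_1,\dots,x_{m-1})^\top r_m$$
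with a Borel function $H_m$. The first term has mean zero under all martingale laws with $m-1$ steps. We conclude by induction, since $g(0,\dots,0)=0$.

If $g$ is bounded, letting $r_m$ vary gives $H_m=0$, then $H_{m-1}=0$, and so on. ∎

Apply the last statement to $1\{Y\in A\}$ and $1\{\tilde Y\in A\}$. It shows that no function $\tilde Y$ of the path, other than $Y$ itself, has the law of $Y$ under all $Q\in\mathcal M$. In view of the result of Hoga and Dimitriadis, substituting for the observation therefore cannot work for quantiles. The proxies of Lemma 1, in contrast, exist for every loss.

For the dynamic setting let $\Sigma_{t,i}=\mathbb E[r_{t,i}r_{t,i}^\top\mid\mathcal G_{t,i-1}]$, with Moore–Penrose inverse $\Sigma_{t,i}^+$. For $U\in L^2$ define
$$\Pi_tU=\sum_{i=1}^m\mathbb E[Ur_{t,i}\mid\mathcal G_{t,i-1}]^\top\,\Sigma_{t,i}^+\,r_{t,i},\tag{1}$$
and let
$$\mathcal T_t=\big\{h\in L^2(\mathcal F_t):\ \mathbb E[h\mid\mathcal F_{t-1}]=0,\ \ \mathbb E[hr_{t,i}\mid\mathcal G_{t,i-1}]=0\text{ for all }i\big\}.$$

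**Lemma 2.**

1. *$\Pi_t$ is the orthogonal projection onto $\mathcal H_t$, and $L^2(\mathcal F_t)=L^2(\mathcal F_{t-1})\oplus\mathcal H_t\oplus\mathcal T_t$.*
2. *The bounded elements of $\mathcal T_t$ are dense in $\mathcal T_t$.*
3. *If $h\in\mathcal T_t$ and $|h|\le1/2$, then the law $(1+h)\,d\mathbb P$ satisfies (M) and agrees with $\mathbb P$ on $\mathcal F_{t-1}$.*

*Proof.* We omit the index $t$ from $r_{t,i}$, $\mathcal G_{t,i}$ and $\Pi_t$.

(1) The $i$-th summand in (1) is the conditional least-squares regression of $U$ on $r_i$ given $\mathcal G_{i-1}$. Its conditional second moment is at most $\mathbb E[U^2\mid\mathcal G_{i-1}]$, so $\Pi U\in\mathcal H_t$. The normal equations and (M) give $\mathbb E[(U-\Pi U)r_i\mid\mathcal G_{i-1}]=0$ for all $i$. Hence $U-\Pi U\perp\mathcal H_t$. The three spaces are mutually orthogonal, and $U-\mathbb E[U\mid\mathcal F_{t-1}]-\Pi U\in\mathcal T_t$ for $U\in L^2(\mathcal F_t)$.

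(2) Write $h=\sum_i h_i$ with $h_i=\mathbb E[h\mid\mathcal G_i]-\mathbb E[h\mid\mathcal G_{i-1}]$. Fix $i$ and put $w=(1,r_i^\top)^\top$. Then $\mathbb E[h_iw\mid\mathcal G_{i-1}]=0$. Conversely, every bounded $\mathcal G_i$-measurable variable with this property lies in $\mathcal T_t$. So it suffices to approximate $h_i$ by such variables. Define
$$A_K=\mathbb E[ww^\top1\{|w|\le K\}\mid\mathcal G_{i-1}],\qquad b_K=\mathbb E[wh_i1\{|h_i|\le K\}\mid\mathcal G_{i-1}],\qquad\beta_K=A_K^+b_K.$$
Almost surely, $A_K$ increases to $A=\mathbb E[ww^\top\mid\mathcal G_{i-1}]$, and $b_K$ lies in the range of $A$ and tends to zero. For large $K$ the ranges of $A_K$ and $A$ coincide, so that $A_K\beta_K=b_K$ eventually and $\beta_K\to0$. Now
$$1\{A_K\beta_K=b_K,\ |\beta_K|\le1\}\,\Big(h_i1\{|h_i|\le K\}-\beta_K^\top w\,1\{|w|\le K\}\Big)$$
is bounded by $2K$ and conditionally orthogonal to $w$. It converges to $h_i$ almost surely and is dominated by $|h_i|+|w|$, so it converges in $L^2$.

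(3) By Bayes' formula, the new conditional mean of $r_i$ is $\mathbb E[(1+h)r_i\mid\mathcal G_{i-1}]\big/\mathbb E[1+h\mid\mathcal G_{i-1}]=0$. Nothing changes on earlier days, since $\mathbb E[h\mid\mathcal F_{t-1}]=0$. The conditional laws on later days are also unchanged. ∎

Call $D\in L^2(\mathcal F_t)$ a *valid proxy* for $d_t$ if
$$\mathbb E_Q[D\mid\mathcal F_{t-1}]=\mathbb E_Q[d_t\mid\mathcal F_{t-1}]$$
for every $Q$ satisfying (M) whose density with respect to $\mathbb P$ is bounded and bounded away from zero. Valid proxies preserve both conditional and unconditional dominance.

**Theorem 3 (Optimal proxies).**

1. *$D$ is a valid proxy if and only if $d_t-D$ is a hedge.*
2. *Let $D_t^*=d_t-\Pi_td_t$. Every valid proxy $D$ satisfies*
$$\operatorname{Var}(D\mid\mathcal F_{t-1})=\operatorname{Var}(D_t^*\mid\mathcal F_{t-1})+\mathbb E[(D-D_t^*)^2\mid\mathcal F_{t-1}],$$
*and the same identity holds without conditioning.*
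3. *There is a random signed measure $\nu_t$ of total mass one, depending neither on the loss nor on the forecasts, such that $\mathbb E[\nu_t(A)\mid\mathcal F_{t-1}]=\mathbb P(Y_t\in A\mid\mathcal F_{t-1})$ for Borel sets $A$, and*
$$D_t^*=\int\big(L(Z_{t-1},y)-L(Z_{t-1}',y)\big)\,\nu_t(dy).$$

*Proof.* (1) A hedge has conditional mean zero under each admissible $Q$. Conversely, let $D$ be valid. The choice $Q=\mathbb P$ gives $d_t-D\perp L^2(\mathcal F_{t-1})$. The laws of Lemma 2(3) then give $d_t-D\perp h$ for every bounded $h\in\mathcal T_t$. By Lemma 2(1) and (2), $d_t-D\in\mathcal H_t$.

(2) For $B\in\mathcal F_{t-1}$ we have $1_B(D-D_t^*)\in\mathcal H_t$, while $D_t^*\perp\mathcal H_t$. So $D-D_t^*$ is conditionally centred and conditionally uncorrelated with $D_t^*$.

(3) Use a regular conditional distribution to define the vector measures $\Gamma_i(A)=\mathbb E[1\{Y_t\in A\}\,r_{t,i}\mid\mathcal G_{t,i-1}]$. They have total mass zero. Put
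$$\nu_t=\delta_{Y_t}-\sum_{i=1}^m\Gamma_i^\top\Sigma_{t,i}^+r_{t,i}.$$
The forecasts are $\mathcal G_{t,i-1}$-measurable, so the integral of the loss difference against $\Gamma_i$ is $\mathbb E[d_tr_{t,i}\mid\mathcal G_{t,i-1}]$. Both claims follow from (1) applied to $U=d_t$ and $U=1\{Y_t\in A\}$. ∎

Realized variance is a special case. Let $p=1$, $Y_t=\sum_ir_{t,i}$ and $RV_t=\sum_ir_{t,i}^2$, and assume finite fourth moments. Then $Y_t^2-RV_t=2\sum_{j<i}r_{t,j}r_{t,i}$ is a hedge, so the best proxy for $Y_t^2$ is $RV_t-\Pi_tRV_t$. Thus $RV_t$ is optimal exactly when it is conditionally uncorrelated with each intraday return. Skewness or leverage will generally violate this.

For instance, suppose the $r_{t,i}$ are i.i.d. given $\mathcal F_{t-1}$, and $Y_t$ has conditional cumulants $\sigma_t^2$, $\kappa_3\sigma_t^3$ and $\kappa_4\sigma_t^4$. Then $\Pi_tRV_t=\kappa_3\sigma_tY_t$, and the conditional variance falls from $(\kappa_4+2/m)\sigma_t^4$ to $(\kappa_4+2/m-\kappa_3^2)\sigma_t^4$. In the normal inverse Gaussian design of Holzmann and Klar (2023), where $\kappa_3=1$, $\kappa_4=8/3$ and $m=100$, this is a reduction by 37%.

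## 4 Efficient Diebold–Mariano Testing

### 4.1 The testing problem

Theorem 3 does not yet give a best test, for two reasons. First, $\Pi_t$ depends on the unknown law. Second, the power of a DM test depends on the long-run variance, and a proxy with smaller variance can have a larger long-run variance.

To see the second point, take $m=1$, i.i.d. returns $Y_t=r_{t,1}$, squared error, and the forecasts $Y_{t-1}\mp1/4$. Then $d_t=Y_t-Y_{t-1}$ has long-run variance zero. The proxy $D_t^*=-Y_{t-1}$ has half the variance, but its long-run variance is positive. The right hedge must therefore account for the effect of today's returns on future losses.

Write $P_tU=\mathbb E[U\mid\mathcal F_t]-\mathbb E[U\mid\mathcal F_{t-1}]$. We assume

**(S)** The sequence of daily data $X_t=(X_{t,1},\dots,X_{t,m})$ is stationary and ergodic, and $d_t$ is a fixed function of $(X_t,X_{t-1},\dots)$. For some $\delta>0$, the variables $d_0$ and $r_{0,i}$ have finite moments of order $2+\delta$. With $\lambda=\mathbb Ed_0$,
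$$\mathbb E[d_0\mid\mathcal F_{-k}]\to\lambda\ \text{ in }L^2\text{ as }k\to\infty,\qquad\sum_{k\ge0}\|P_0d_k\|<\infty.$$

The last line is the weak dependence condition of Hannan (1973). Define
$$\xi_t=\sum_{k\ge0}P_td_{t+k},\qquad V_t=\Pi_t\xi_t,\qquad\xi_t^*=\xi_t-V_t,\qquad\tau^2=\|\xi_0\|^2,\qquad\tau_*^2=\|\xi_0^*\|^2.$$
Then $\xi_t^*\in\mathcal T_t$ and $\tau_*^2=\tau^2-\|V_0\|^2$.

We need the standard martingale approximation
$$\Big\|\sum_{t=1}^n\rho_t\Big\|=o(\sqrt n),\qquad\text{where }\rho_t=d_t-\lambda-\xi_t.\tag{2}$$
To verify it, note that $\rho_t=\sum_{k\ge0}(P_{t-k}d_t-P_td_{t+k})$. For fixed $k$, the sum over $t\le n$ leaves at most $2\min(k,n)$ orthogonal terms, each of norm $\|P_0d_k\|$. Now divide by $\sqrt n$ and use dominated convergence in $k$. In particular, $\tau^2$ is the long-run variance in the ordinary DM test.

We observe $X_t$ and $d_t$ for $1\le t\le n$. As in Giacomini and White (2006), we formulate the hypothesis for a general law $Q$ through the average expected loss difference,
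$$H_0:\ \lambda_n(Q)\le0,\qquad\lambda_n(Q)=\frac1n\sum_{t=1}^n\mathbb E_Qd_t.$$
The opposite hypothesis is tested with $-d_t$. To test with an $\mathcal F_{t-1}$-measurable instrument, multiply $d_t$ by it.

### 4.2 Learning the hedge

An *elementary hedge* is a coordinate of some $r_{t,i}$, multiplied by a finite and possibly empty product of factors $\tanh(x)$. Here each $x$ is a coordinate of an observation preceding $X_{t,i}$. List all elementary hedges as $\psi_{1,t},\psi_{2,t},\dots$, with formulas that are invariant under shifts of $t$. Do this in such a way that $\psi_{k,t}$ involves only the days $t-k,\dots,t$. Repetitions are allowed.

For $\ell\ge0$, the $\ell$-th *epoch* consists of the days $2^\ell\le t<2^{\ell+1}$. On these days put
$$\Psi_t=(\psi_{1,t},\dots,\psi_{\ell,t})^\top,\qquad y_t=d_t+\dots+d_{t+\ell},\qquad W_t=\max(|y_t|,|\Psi_t|).$$
Let $\operatorname{pr}_\ell$ be the projection onto the ball $\{\theta\in\mathbb R^\ell:|\theta|\le\ell\}$, and define
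$$\theta_t^+=\operatorname{pr}_\ell\Big(\theta_t+2^{-\ell/2}\,(y_t-\theta_t^\top\Psi_t)\,\Psi_t\,1\{W_t\le2^{\ell/10}\}\Big).\tag{3}$$
Set $\theta_t=0$ on the first $\ell+1$ days of the epoch, and $\theta_{t+\ell+1}=\theta_t^+$ on its remaining days. Finally, put
$$\hat V_t=\theta_t^\top\Psi_t,\qquad D_t=d_t-\hat V_t.$$
Because of the delay in the update, $\theta_t$ is computed from the days $1,\dots,t-1$. Hence $\hat V_t$ is a hedge with bounded positions.

**Lemma 4.** *Under (M) and (S), $\ n^{-1}\sum_{t=1}^n\|\hat V_t-V_t\|^2\to0$.*

*Proof.* It suffices to show that the sum over the $\ell$-th epoch is $o(2^\ell)$. Until the end of the proof, $t$ ranges over this epoch.

*Step 1: approximation.* Suppose $V\in\mathcal H_0$ is orthogonal to all $\psi_{k,0}$. Then $\mathbb E[Vr_{0,i}\mid\mathcal G_{0,i-1}]$ is orthogonal to all the products of $\tanh$ factors. These products are bounded, are closed under multiplication, include the constant $1$, and generate $\mathcal G_{0,i-1}$. The monotone class theorem gives $\mathbb E[Vr_{0,i}\mid\mathcal G_{0,i-1}]=0$ for all $i$, so $V=\Pi_0V=0$.

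Thus the elementary hedges span a dense subspace of $\mathcal H_0$. By stationarity there are deterministic $\theta^{(\ell)}\in\mathbb R^\ell$ with $|\theta^{(\ell)}|\le\ell$ such that
$$\|V_t-\theta^{(\ell)\top}\Psi_t\|\to0\qquad(\ell\to\infty).\tag{4}$$
Since $\mathcal H_t$ lies in the range of $P_t$, we have $\Pi_t=\Pi_tP_t$. Hence also
$$\|\Pi_ty_t-V_t\|\le\sum_{k>\ell}\|P_0d_k\|\to0.\tag{5}$$
The left-hand sides of (4) and (5) are constant within the epoch.

*Step 2: regret.* Put $\eta=2^{-\ell/2}$, $K=2^{\ell/10}$ and $q_t(\theta)=\frac12(y_t-\theta^\top\Psi_t)^2\,1\{W_t\le K\}$. This function is convex, its gradient on the ball has norm at most $(1+\ell)K^2$, and (3) is a projected gradient step. Since the projection is a contraction,
$$2\eta\big(q_t(\theta_t)-q_t(\theta^{(\ell)})\big)\le|\theta_t-\theta^{(\ell)}|^2-|\theta_t^+-\theta^{(\ell)}|^2+\eta^2(1+\ell)^2K^4.$$
The squared distances telescope along each residue class modulo $\ell+1$. Thus, on every path,
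$$2\sum_t\big(q_t(\theta_t)-q_t(\theta^{(\ell)})\big)\le(\ell+1)\ell^2\,2^{\ell/2}+(1+\ell)^2\,2^{9\ell/10}.$$
Next, the $L^{2+\delta}$ norm of $W_t$ is at most a constant times $1+\ell$. So, for a constant $C$,
$$\mathbb E\big[(y_t-\hat V_t)^2\,1\{W_t>K\}\big]\le(1+\ell)^2K^{-\delta}\,\mathbb EW_t^{2+\delta}\le C(1+\ell)^{4+\delta}\,2^{-\ell\delta/10}\to0.$$
Together these bounds give
$$\sum_t\|y_t-\hat V_t\|^2\le\sum_t\|y_t-\theta^{(\ell)\top}\Psi_t\|^2+o(2^\ell).\tag{6}$$

*Step 3: conclusion.* Both $\hat V_t$ and $\theta^{(\ell)\top}\Psi_t$ lie in $\mathcal H_t$. By Pythagoras' theorem we may subtract $\sum_t\|y_t-\Pi_ty_t\|^2$ from both sides of (6), which replaces $y_t$ by $\Pi_ty_t$. The right-hand side is then $o(2^\ell)$ by (4) and (5). A second use of (5) gives $\sum_t\|\hat V_t-V_t\|^2=o(2^\ell)$. ∎

Let $\bar D_n$ and $\hat\gamma_j$ be the sample mean and the sample autocovariances, with divisor $n$, of $D_1,\dots,D_n$. Choose integers $b=b_n\to\infty$ with $b/n\to0$. The test statistic is
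$$S_n=\frac{\sqrt n\,\bar D_n}{\hat\tau_n},\qquad\hat\tau_n^2=\hat\gamma_0+2\sum_{j=1}^{b-1}(1-j/b)\,\hat\gamma_j.$$
We reject $H_0$ if $S_n>z$, where $z=\Phi^{-1}(1-\alpha)$. Nothing in this procedure depends on $\mathbb P$.

### 4.3 The power envelope

For a bounded $h\in\mathcal T_0$, let $h_t$ be its shift to day $t$. For large $n$, define $Q_{n,h}$ by
$$\frac{dQ_{n,h}}{d\mathbb P}=\Lambda_n(h)=\prod_{t=1}^n\Big(1+\frac{h_t}{\sqrt n}\Big).$$
This law modifies the conditional distribution of each of the $n$ days in the same way. It satisfies (M), by the argument for Lemma 2(3). Put
$$c(h)=\mathbb E[h\xi_0]=\mathbb E[h\xi_0^*].$$

**Lemma 5.** *Assume (M) and (S), and let $h\in\mathcal T_0$ be bounded.*

1. *$\log\Lambda_n(h)=n^{-1/2}\sum_{t=1}^nh_t-\|h\|^2/2+o_{\mathbb P}(1)$. Terms which tend to zero in probability under $\mathbb P$ also do so under $Q_{n,h}$.*
2. *If $\zeta_0\in L^2(\mathcal F_0)$ and $\mathbb E[\zeta_0\mid\mathcal F_{-1}]=0$, then $n^{-1/2}\sum_{t=1}^n\zeta_t$ converges in law under $Q_{n,h}$ to $\mathcal N(\mathbb E[\zeta_0h],\|\zeta_0\|^2)$.*
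3. *$\sqrt n\,(\lambda_n(Q_{n,h})-\lambda)\to c(h)$.*

*Proof.* (1) The expansion follows from Taylor's formula and the ergodic theorem. Successive conditioning gives $\mathbb E\Lambda_n(h)^2\le\exp(\sup h^2)$. By the Cauchy–Schwarz inequality there is therefore a constant $C$ with
$$\mathbb E_{Q_{n,h}}|U|\le C\|U\|\qquad\text{for all }U\in L^2.\tag{7}$$
Taking indicators for $U$ proves the second claim.

(2) Apply the central limit theorem for stationary ergodic martingale differences (Billingsley, 1961). Under $\mathbb P$, the normalized sum and $\log\Lambda_n(h)$ are jointly asymptotically normal with covariance $\mathbb E[\zeta_0h]$, and the limiting mean of $\log\Lambda_n(h)$ is minus half its variance. In this situation Le Cam's third lemma (van der Vaart, 1998, Example 6.7) states that the change of measure shifts the limiting mean by the covariance and leaves the variance unchanged.

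(3) We have $\mathbb E_{Q_{n,h}}[\xi_t\mid\mathcal F_{t-1}]=n^{-1/2}\,\mathbb E[h_t\xi_t\mid\mathcal F_{t-1}]$. With (2) and (7) this gives
$$\sqrt n\,(\lambda_n(Q_{n,h})-\lambda)=\mathbb E_{Q_{n,h}}\Big[\frac1n\sum_{t=1}^n\mathbb E[h_t\xi_t\mid\mathcal F_{t-1}]\Big]+o(1).$$
The average converges to $c(h)$ in $L^2(\mathbb P)$ by the ergodic theorem. Apply (7) again. ∎

When $\lambda=0$, the laws $Q_{n,h}$ thus eventually satisfy $H_0$ if $c(h)<0$, and they are local alternatives if $c(h)>0$.

**Theorem 6 (Efficient forecast dominance testing).** *Assume (M), (S) and $\tau_*>0$.*

1. *Each $D_t$ is a valid proxy for $d_t$. Moreover, $\hat\tau_n\to\tau_*$ in probability, and*
$$\sqrt n\,(\bar D_n-\lambda)=\frac1{\sqrt n}\sum_{t=1}^n\xi_t^*+o_{\mathbb P}(1)\ \Rightarrow\ \mathcal N(0,\tau_*^2).$$
2. *If $\lambda=0$, then for every bounded $h\in\mathcal T_0$,*
$$Q_{n,h}(S_n>z)\to\Phi\big(c(h)/\tau_*-z\big).$$
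*In particular, the limit is at most $\alpha$ when $c(h)\le0$.*
3. *Let $\lambda=0$. Let $\varphi_n$ be any $\mathcal F_n$-measurable tests, possibly randomized, with $\limsup_n\mathbb E_{Q_{n,g}}\varphi_n\le\alpha$ for every bounded $g\in\mathcal T_0$ with $c(g)<0$. Then for every bounded $h\in\mathcal T_0$ with $c(h)>0$,*
$$\limsup_n\mathbb E_{Q_{n,h}}\varphi_n\le\Phi\big(c(h)/\tau_*-z\big).$$

The tests in part 3 may be designed for the particular law $\mathbb P$ and may use the whole past. Even so, none is asymptotically more powerful than $S_n$ in any direction $h$.

The proof below, with $\hat V_t$ and $V_t$ replaced by zero, shows that the ordinary DM test has local power $\Phi(c(h)/\tau-z)$. It therefore needs $\tau^2/\tau_*^2$ times as many days. This ratio is never below one, and it exceeds one unless $\xi_t$ is conditionally uncorrelated with every intraday return.

*Proof.* (1) Validity follows from Theorem 3(1). With $e_t=\hat V_t-V_t$ we have
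$$D_t-\lambda=\xi_t^*+\rho_t-e_t.\tag{8}$$
The $e_t$ are hedges and hence martingale differences. So Lemma 4 gives $\|\sum_{t\le n}e_t\|^2=\sum_{t\le n}\|e_t\|^2=o(n)$. Together with (2), this proves the expansion and the normal limit.

For the variance estimator, let $I_s=\{s+1,\dots,s+b\}\cap\{1,\dots,n\}$ and consider the seminorm
$$B(a)=\Big(\frac1{nb}\sum_{s\in\mathbb Z}\Big(\sum_{t\in I_s}a_t\Big)^2\Big)^{1/2}.$$
Two indices $t,t'$ lie in exactly $(b-|t-t'|)^+$ common sets $I_s$. Therefore $\hat\tau_n=B(D-\bar D_n)$. Also, for martingale differences $a_t$,
$$\mathbb EB(a)^2=\frac1n\sum_{t=1}^n\|a_t\|^2.\tag{9}$$
Thus $\mathbb EB(e)^2\to0$. By (2),
$$\mathbb EB(\rho)^2\le\frac{n+b}{nb}\,\max_{k\le b}\|\rho_1+\dots+\rho_k\|^2\to0.$$
For the constant sequence $\bar D_n-\lambda$ we have $B^2\le b(\bar D_n-\lambda)^2=O_{\mathbb P}(b/n)$. By (8), it remains to show that $B(\xi^*)\to\tau_*$ in probability.

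Let $\zeta_t=P_t(\xi_t^*1\{|\xi_t^*|\le K\})$. These are bounded martingale differences, and
$$B(\zeta)^2=\frac1n\sum_{t=1}^n\zeta_t^2+\frac2n\sum_{t=1}^n\zeta_t\sum_{1\le j<\min(b,t)}(1-j/b)\,\zeta_{t-j}.$$
The first term converges to $\|\zeta_0\|^2$. The second has mean zero and variance $O(b/n)$. By (9), $\mathbb EB(\xi^*-\zeta)^2=\|\xi_0^*-\zeta_0\|^2$ for all $n$, and this tends to zero as $K\to\infty$. Hence $B(\xi^*)\to\tau_*$.

(2) By part 1 and Lemma 5(1) and (2), $S_n$ converges in law under $Q_{n,h}$ to $\mathcal N(c(h)/\tau_*,1)$.

(3) Fix a bounded $g\in\mathcal T_0$ with $c(g)<0$. Put $s=\|h-g\|>0$ and $\Lambda=\Lambda_n(h)/\Lambda_n(g)$. By Lemma 5, $\log\Lambda$ converges in law to $\mathcal N(-s^2/2,s^2)$ under $Q_{n,g}$, and to $\mathcal N(s^2/2,s^2)$ under $Q_{n,h}$. For $k=\exp(sz-s^2/2)$, the Neyman–Pearson inequality reads
$$\mathbb E_{Q_{n,h}}\varphi_n-k\,\mathbb E_{Q_{n,g}}\varphi_n\le Q_{n,h}(\Lambda>k)-k\,Q_{n,g}(\Lambda>k).$$
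The right-hand side tends to $\Phi(s-z)-k\alpha$. Hence $\limsup_n\mathbb E_{Q_{n,h}}\varphi_n\le\Phi(s-z)$.

For $\varepsilon>0$, Lemma 2(2) allows us to let $g$ approach $h-(c(h)+\varepsilon)\,\xi_0^*/\tau_*^2$ in $L^2$. Then $c(g)\to-\varepsilon$ and $s\to(c(h)+\varepsilon)/\tau_*$. Finally let $\varepsilon\to0$. ∎

## 5 The Gain from High-Frequency Data

We now let $p=q=1$ and suppose that, given the past, the intraday returns $r_1,\dots,r_m$ are i.i.d. $\mathcal N(0,\sigma^2/m)$. This is the main simulation design of Holzmann and Klar (2023). We omit $t$, condition on the past, and write
$$R_i=r_1+\dots+r_i,\qquad Y=R_m,\qquad s_i=i/m.$$
The loss difference is a fixed function $f(Y)$. Let $N$ be standard normal and let $\mathrm{He}_k$ be the monic Hermite polynomials. For Lipschitz $f$ put
$$\Delta(x,v)=\mathbb Ef'(x+\sqrt v\,N),\qquad v>0.$$
Loss differences are Lipschitz for the pinball loss, the asymmetric squared loss for expectiles, and the continuous ranked probability score, among others.

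### 5.1 Known volatility

The following calculation is known from the theory of discrete hedging; see Gobet and Temam (2001) and Geiss and Hujo (2007). We include its short proof.

**Proposition 7.** *Let $f(\sigma N)=\sum_ka_k\mathrm{He}_k(N)/\sqrt{k!}$ be square integrable. The optimal proxy $f(Y)-\Pi f(Y)$ has variance*
$$v_m(f,\sigma)=\sum_{k\ge2}a_k^2\Big(1-\frac km\sum_{i=0}^{m-1}s_i^{k-1}\Big),$$
*which tends to zero as $m\to\infty$. If $f$ is Lipschitz, then*
$$\Pi f(Y)=\sum_{i=0}^{m-1}\Delta\big(R_i,\sigma^2(1-s_i)\big)\,r_{i+1},\qquad v_m(f,\sigma)\le\frac{\sigma^2}m\operatorname{Var}f'(Y).$$

*Proof.* For Lipschitz or polynomial $f$, Gaussian integration by parts in (1) shows that the position in $r_{i+1}$ is $\mathbb E[f'(Y)\mid\mathcal G_i]$. This gives the formula for $\Pi f(Y)$.

We have $\mathrm{He}_k'=k\,\mathrm{He}_{k-1}$. The variables $\mathbb E[\mathrm{He}_j(Y/\sigma)\mid\mathcal G_i]$, $j\ge0$, are orthogonal with second moments $j!\,s_i^j$, where $0^0=1$. Hence
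$$\|\Pi f(Y)\|^2=\frac1m\sum_{i=0}^{m-1}\sum_{k\ge1}k\,a_k^2\,s_i^{k-1}$$
for polynomials, and by continuity for all $f$. Subtracting this from $\sum_{k\ge1}a_k^2$ gives $v_m$.

The bracket in $v_m$ is the error of a left Riemann sum for the increasing function $ks^{k-1}$ on $[0,1]$. So it lies between $0$ and $\min(1,k/m)$. Both remaining claims follow, the last because $\sum_{k\ge2}ka_k^2=\sigma^2\operatorname{Var}f'(Y)$. ∎

**Corollary 8.** *In the model above, let the daily volatilities $\sigma_t$ and both forecasts be functions of earlier daily returns which do not depend on $m$, as in a GARCH model. Assume (S). Then, for any loss, $\tau^2$ does not depend on $m$, while $\tau_*^2\to0$ as $m\to\infty$.*

*Proof.* The conditional law of future daily returns given $\mathcal F_t$ depends only on the daily returns up to time $t$. So $\xi_t=g_t(Y_t)$, where $g_t$ is determined by earlier daily returns and does not depend on $m$. Thus $\tau_*^2=\mathbb E\,v_m(g_t,\sigma_t)$. The integrand tends to zero by Proposition 7 and is dominated by $\mathbb E[\xi_t^2\mid\mathcal F_{t-1}]$. ∎

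For volatility forecasts, the ideal proxy in the earlier literature is the unobservable true variance, which turns $d_t$ into $\mathbb E[d_t\mid\mathcal F_{t-1}]$. The long-run variance of this sequence is $\|\xi_0-P_0d_0\|^2$, which does not depend on $m$. Whenever it is positive, the feasible statistic $\bar D_n$ has a smaller asymptotic variance for all large $m$.

### 5.2 Unknown volatility

The procedure of Section 4 learns from earlier days. We now ask what an exactly unbiased proxy can achieve from one day alone, without knowledge of $\sigma$. Let $f$ have Lipschitz constant $\operatorname{Lip}(f)$, and define
$$D^\sharp=f(Y)-\sum_{i=1}^{m-1}\Delta\big(R_i,\hat\sigma_i^2(1-s_i)\big)\,r_{i+1},\qquad\hat\sigma_i^2=\frac mi\sum_{j=1}^ir_j^2,\tag{10}$$
with $\Delta(x,0)=0$. The positions are bounded by $\operatorname{Lip}(f)$, so $D^\sharp$ is a valid proxy under every law satisfying (M). Put
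$$C_f(\sigma)=\tfrac12\big(\mathbb E[f(\sigma N)(N^3-3N)]\big)^2.$$

**Theorem 9 (Minimax proxies).** *Let $f$ be Lipschitz, and let $I\subset(0,\infty)$ be a compact interval with nonempty interior.*

1. *There is an absolute constant $C$ such that, for all $\sigma>0$ and $m\ge2$,*
$$\operatorname{Var}_\sigma D^\sharp\le C\sigma^2\operatorname{Lip}(f)^2\,\frac{\log m}m.$$
*Moreover, $(m/\log m)\operatorname{Var}_\sigma D^\sharp\to C_f(\sigma)$ uniformly on $I$.*
2. *Let $D^{(m)}$ be any Borel functions of $(r_1,\dots,r_m)$ with $\mathbb E_QD^{(m)}=\mathbb E_Qf(Y)$ for all $Q\in\mathcal M$. Then*
$$\liminf_{m\to\infty}\ \frac m{\log m}\,\sup_{\sigma\in I}\operatorname{Var}_\sigma D^{(m)}\ \ge\ \sup_{\sigma\in I}C_f(\sigma).$$

*Proof.* By Lemma 1, every proxy under consideration has the form $D=f(Y)-\sum_{i=0}^{m-1}H_{i+1}r_{i+1}$, with positions that do not depend on $\sigma$. If $D$ is square integrable, conditioning backwards from the last step shows that each summand is too. Theorem 3(2) and Proposition 7 then give
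$$\operatorname{Var}_\sigma D=v_m(f,\sigma)+\frac{\sigma^2}m\sum_{i=0}^{m-1}\mathbb E_\sigma\varepsilon_i^2,\qquad\varepsilon_i=H_{i+1}-\Delta\big(R_i,\sigma^2(1-s_i)\big),\tag{11}$$
where $v_m\le\sigma^2\operatorname{Lip}(f)^2/m$. Differentiating the Gaussian density yields
$$J(x,v):=v\,\partial_v\Delta(x,v)=\tfrac12\,\mathbb E\big[f'(x+\sqrt v\,N)(N^2-1)\big].$$
This function is continuous on $\mathbb R\times(0,\infty)$ and bounded by $\operatorname{Lip}(f)$. Integration by parts gives
$$2\sigma^2J(0,\sigma^2)^2=C_f(\sigma).\tag{12}$$

(1) For $D^\sharp$ we have $|\varepsilon_0|\le\operatorname{Lip}(f)$. For $i\ge1$, put $U_i=\log(\hat\sigma_i^2/\sigma^2)$. Then
$$\varepsilon_i=U_i\int_0^1J\big(R_i,\ \sigma^2(1-s_i)e^{uU_i}\big)\,du.$$
The variable $U_i$ has the law of $\log(\chi_i^2/i)$. Its mean is $O(1/i)$, and for $j\ge2$ its $j$-th cumulant is the polygamma function of order $j-1$ at $i/2$. Hence $i\,\mathbb EU_i^2\to2$ and $\sup_ii^2\,\mathbb EU_i^4<\infty$. In particular, $i\,\mathbb E_\sigma\varepsilon_i^2$ is at most an absolute constant times $\operatorname{Lip}(f)^2$. With (11), this gives the first bound.

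Now take any sequence along which $i\to\infty$, $i/m\to0$ and $\sigma\to\sigma_0\in I$. Then $R_i$ and $U_i$ tend to zero in probability. So the bounded integral above tends to $J(0,\sigma_0^2)$ in probability. Since the variables $iU_i^2$ are uniformly integrable,
$$i\,\mathbb E_\sigma\varepsilon_i^2\to2J(0,\sigma_0^2)^2.$$
Consequently $i\,\mathbb E_\sigma\varepsilon_i^2$ is arbitrarily close to $2J(0,\sigma^2)^2$, uniformly in $\sigma\in I$ and $A\le i\le m/A$, once $A$ is large. For fixed $A$, the remaining indices contribute $O(1)$ to the sum in (11). The limit follows from (12).

(2) We use the van Trees argument (Gill and Levit, 1995). Give $u=\log\sigma^2$ a continuously differentiable prior density $\pi$ with finite Fisher information $\mathcal I$, supported on values for which $\sigma\in I$. Let $p_u$ be the density of $(r_1,\dots,r_i)$. Its Fisher information for $u$ is $i/2$. Write $\bar{\mathbb E}$ for expectation under the joint law. We may assume $\sup_{\sigma\in I}\operatorname{Var}_\sigma D^{(m)}<\infty$, so that $\bar{\mathbb E}\varepsilon_i^2<\infty$.

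As $H_{i+1}$ does not depend on $u$, integration by parts in $u$ gives
$$\bar{\mathbb E}\big[\varepsilon_i\,\partial_u\log(\pi(u)p_u)\big]=\bar{\mathbb E}\,J\big(R_i,e^u(1-s_i)\big).$$
By the Cauchy–Schwarz inequality,
$$\bar{\mathbb E}\varepsilon_i^2\ge\frac{\big(\bar{\mathbb E}\,J(R_i,e^u(1-s_i))\big)^2}{i/2+\mathcal I}.$$
As $i/m\to0$, the expectation in the numerator tends to $J_\pi=\int J(0,e^u)\pi(u)\,du$. Summing over $A\le i\le m/A$ and then letting $A\to\infty$, we obtain
$$\liminf_{m\to\infty}\frac1{\log m}\sum_i\bar{\mathbb E}\varepsilon_i^2\ge2J_\pi^2.$$
Let $\sigma_\pi$ be the least value of $\sigma$ in the support of the prior. Averaging (11) over $\pi$ shows that the limit inferior in the theorem is at least $2\sigma_\pi^2J_\pi^2$. Now let $\pi$ concentrate at an interior point of $I$, and use (12) and the continuity of $C_f$. ∎

Thus, in this model, the noise in a comparison of quantile, expectile or probabilistic forecasts can be reduced almost as fast as realized variance reduces it for volatility. The extra logarithm is unavoidable whenever $C_f(\sigma)\ne0$. If the model is wrong, the proxy (10) may lose precision, but it remains exactly unbiased under (M).

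## 6 Concluding remarks

The use of high-frequency data in forecast evaluation is not tied to moments. What is special about moments is that their proxies can be substituted for the observation. For a general loss one hedges the loss difference instead, and by Theorem 6 no other use of the data gives more local power under (M).

Some assumption like (M) is necessary. Without any restriction, that is for $p=0$, the same theorem shows that the ordinary DM test is already efficient. If the returns have conditional means $\mu_{t,i}\ne0$, a hedge with bounded positions shifts the expected loss difference by exactly $-\sum_i\mathbb E[H_i^\top\mu_{t,i}]$. A known drift can be subtracted beforehand, but we have not treated an unknown drift or microstructure noise. Conversely, further known conditional mean restrictions can be included as extra coordinates of $r_{t,i}$, and the theorems then apply to the smaller model.

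The unbiasedness of our proxies holds in finite samples, whereas the level and optimality of the test are asymptotic statements at each fixed $\mathbb P$. The list of elementary hedges was chosen for generality and may be slow to learn from. Finitely many further hedges with bounded, stationary positions that can be computed from the sample may be added to it without changing the proofs. We have not studied the finite-sample performance of such choices.
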